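\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On twisted tensor products of Cuntz algebras without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kuzmin, Ostrovskyi, Proskurin, Weber and Yakymiv that every multiparameter twist $\OO_n\otimes_\Theta\OO_m$ of two Cuntz algebras is isomorphic to $\OO_n\otimes\OO_m$. The proof uses no $K$-theory and no classification theorem, and it does not need the twisted algebra to be nuclear, simple or purely infinite. These are replaced by one explicit isometry, which almost intertwines any two solutions of the defining relations. We also give brief proofs of the two companion results on the $q$-twisted Cuntz--Toeplitz algebra: its independence of $q$ for $|q|<1$, and the list of its ideals for $|q|=1$.
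\end{abstract}

\maketitle

\section{Introduction}

Deforming the relations between the generators of a $C^*$-algebra may or may not change the algebra. For two unitaries, the relation $uv=qvu$ produces the rotation algebras, which fall into uncountably many isomorphism classes \cite{Rieffel}. For isometries one often gets the undeformed algebra back, see for instance \cite{JPS}. This note concerns a result of the second kind, due to Kuzmin, Ostrovskyi, Proskurin, Weber and Yakymiv \cite{KOPWY}. We derive it directly from the relations.

\subsection{Our objects: the $C^*$-algebras $\OO_n\otimes_\Theta\OO_m$ and $\cE^q_{n,m}$}

Throughout, $2\le n,m<\infty$. Let $\Theta=(q_{ij})$ be an $n\times m$ matrix with $|q_{ij}|=1$. Then $\OO_n\otimes_\Theta\OO_m$ is the universal unital $C^*$-algebra generated by isometries $s_1,\dots,s_n,t_1,\dots,t_m$ with
\begin{equation}\label{eq:theta}
\sum_i s_is_i^*=\sum_j t_jt_j^*=1,\qquad s_it_j=q_{ij}t_js_i .
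\end{equation}
The main theorem of \cite{KOPWY}, which is Theorem~\ref{thm:main} below, states that
\[
\OO_n\otimes_\Theta\OO_m\simeq\OO_n\otimes\OO_m\qquad\text{for every }\Theta .
\]

For $|q|\le1$, the algebra $\cE^q_{n,m}$ is the universal unital $C^*$-algebra for the relations
\begin{equation}\label{eq:E}
s_i^*s_k=\delta_{ik}1,\qquad t_j^*t_l=\delta_{jl}1,\qquad s_i^*t_j=q\,t_js_i^* .
\end{equation}
Thus $\cE^0_{n,m}$ is the Cuntz--Toeplitz algebra $\OO^{(0)}_{n+m}$. For $|q|=1$, the twisted product with all $q_{ij}=\bar q$ is a quotient of $\cE^q_{n,m}$, denoted by $\OO_n\otimes_q\OO_m$.

\subsection{Context: earlier proofs}

There are two proofs in \cite{KOPWY}. The first, which originates in Weber's thesis, shows that $\OO_n\otimes_\Theta\OO_m$ is nuclear, purely infinite, simple and in the bootstrap class, and computes its $K$-theory. The second treats a single parameter and obtains a $KK$-equivalence from Rieffel deformation and the Connes--Thom isomorphism. One can also view $\OO_n\otimes_\Theta\OO_m$ as a twisted $2$-graph algebra and apply a result of Kumjian, Pask and Sims \cite[Corollary 5.8]{KPS}. In all three arguments the isomorphism is supplied by the Kirchberg--Phillips theorem \cite{Kirchberg,Phillips}, and we know of no earlier proof that avoids it.

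\subsection{Our approach}

The proof occupies Section~\ref{sec:multi} and has three steps.
\begin{enumerate}
\item Given two solutions of \eqref{eq:theta} in one $C^*$-algebra, we write down an isometry which almost intertwines them.
\item It follows that homotopic approximate solutions of \eqref{eq:theta} are almost unitarily equivalent.
\item In particular, multiplication of the $s_i$ by phases is almost implemented by unitaries $u_j$. The substitution $t_j\mapsto t_ju_j$ then changes $\Theta$ at will, up to a small error, and step (2) turns it into an isomorphism.
\end{enumerate}
The only outside fact needed is the nuclearity of $\OO_n$ \cite{Cuntz77}. It serves only to identify the maximal tensor product of $\OO_n$ and $\OO_m$ with the minimal one.

Several of the ideas are borrowed. Passing from homotopy to unitary equivalence, and from approximate to exact homomorphisms, is the strategy of Phillips \cite{Phillips}, who starts from Kirchberg's absorption theorems. Earlier uniqueness results for Cuntz algebras are due to R{\o}rdam \cite{Rordam93} and to Lin and Phillips \cite{LP}. Cutting a homotopy into a long direct sum is a standard device in that literature. The use of domination in a sequence algebra follows Gabe \cite{Gabe1,Gabe2}. The word $s_1^Ns_2$ and the cancellation argument come from Cuntz \cite{Cuntz77,Cuntz81}, and the last step is Elliott's intertwining. Our contribution is to observe that the F{\o}lner-type average of Lemma~\ref{lem:average} and the substitution in step (3) make all the general theory unnecessary here.

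Sections~\ref{sec:small} and~\ref{sec:ideals} contain short proofs of the results of \cite{KOPWY} on the isomorphism class of $\cE^q_{n,m}$ for $|q|<1$ and on its ideals for $|q|=1$. They are not used in Section~\ref{sec:multi}.

Homomorphisms are $*$-homomorphisms, and ideals are closed and two-sided. For a word $\mu=(\mu_1,\dots,\mu_k)$ we write $|\mu|=k$ and $s_\mu=s_{\mu_1}\cdots s_{\mu_k}$.

\section{The case $|q|<1$}\label{sec:small}

We use the change of generators found in \cite{KOPWY}; only the verification is shortened. Let $s_1,\dots,s_n$ be isometries with orthogonal ranges in a unital $C^*$-algebra $\cC$. The map $\lambda(a)=\sum_i s_ias_i^*$ is an endomorphism of $\cC$, hence contractive. So the element $c=(1-|q|^2\lambda(1))^{1/2}$ is invertible, and
\begin{equation}\label{eq:change}
v=(t-q\lambda(t))\,c^{-1},\qquad t=\sum_{k\ge0}q^k\lambda^k(vc)
\end{equation}
are mutually inverse bijections of $\cC$.

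\begin{lemma}\label{lem:small}
Let $t_j$ and $v_j$ be related by \eqref{eq:change}. Then $(s_i,t_j)$ satisfies \eqref{eq:E} if and only if $s_i^*v_j=0$ and $v_j^*v_l=\delta_{jl}1$ for all $i,j,l$.
\end{lemma}

\begin{proof}
We have $s_i^*v_jc=s_i^*t_j-q\,t_js_i^*$, so the two mixed relations are equivalent. Suppose that they hold. Then $\lambda(a)v_j=0$ for all $a$, so $t_j=v_jc+q\lambda(t_j)$ gives $t_j^*t_l=cv_j^*v_lc+|q|^2\lambda(t_j^*t_l)$. Hence
\[
c\,(v_j^*v_l-\delta_{jl}1)\,c=(\id-|q|^2\lambda)(t_j^*t_l-\delta_{jl}1).
\]
Both $c$ and $\id-|q|^2\lambda$ are invertible, and the claim follows.
\end{proof}

\begin{theorem}
If $|q|<1$, then $\cE^q_{n,m}\simeq\OO^{(0)}_{n+m}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:small}, the formulas \eqref{eq:change} define unital homomorphisms in both directions which send each $s_i$ to $s_i$. They are mutually inverse, because the formulas are mutually inverse and are preserved by unital homomorphisms.
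\end{proof}

\section{The multiparameter case}\label{sec:multi}

We abbreviate $\cA_\Theta=\OO_n\otimes_\Theta\OO_m$. The relations \eqref{eq:theta} imply
\begin{equation}\label{eq:star}
s_i^*t_j=\sum_k s_i^*t_js_ks_k^*=\sum_k\bar q_{kj}\,s_i^*s_kt_js_k^*=\bar q_{ij}\,t_js_i^* .
\end{equation}
So if all $q_{ij}=1$, then $\cA_\Theta=\OO_n\otimes_{\max}\OO_m=\OO_n\otimes\OO_m$.

\subsection{Auxiliary results}

A \emph{Cuntz family} in a unital $C^*$-algebra $\cC$ is a finite family of isometries whose range projections sum to $1$. The ranges are then orthogonal.

\begin{definition}
A \emph{pair} $X=(S,T)$ in $\cC$ consists of Cuntz families $S=(S_1,\dots,S_n)$ and $T=(T_1,\dots,T_m)$. Its \emph{$\Theta$-defect} is $\max_{i,j}\|S_iT_j-q_{ij}T_jS_i\|$. A \emph{$\Theta$-pair} is a pair of $\Theta$-defect zero.
\end{definition}

Thus $\Theta$-pairs in $\cC$ correspond to unital homomorphisms $\cA_\Theta\to\cC$. Operations on pairs are performed entrywise, and $\|X-X'\|$ is the largest norm of an entry of $X-X'$. Put
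\[
d(X,X')=\inf\{\|UXU^*-X'\| : U\in\cC\text{ unitary}\}.
\]
This is a pseudometric, and unital homomorphisms do not increase it. Two unital homomorphisms $\varphi,\psi\colon\cA_\Theta\to\cC$ are approximately unitarily equivalent exactly when $d(\varphi(s,t),\psi(s,t))=0$.

For unital $C^*$-algebras $\cC_k$, every unitary of $\prod_k\cC_k/\bigoplus_k\cC_k$ lifts to a sequence of unitaries. Indeed, the terms of any lift are eventually invertible, and one takes their polar parts.

We also recall Elliott's intertwining argument, see \cite[Section 2.3]{RordamBook}.

\begin{lemma}\label{lem:elliott}
Let $\varphi\colon\cA\to\cB$ and $\psi\colon\cB\to\cA$ be unital homomorphisms of separable unital $C^*$-algebras. If $\psi\varphi$ and $\varphi\psi$ are approximately unitarily equivalent to the identity maps, then $\cA\simeq\cB$.
\end{lemma}

\begin{proof}
We choose unitary conjugates $\varphi_k$ of $\varphi$ and $\psi_k$ of $\psi$, and increasing finite sets $F_k\subset\cA$, $G_k\subset\cB$ with dense unions, in the order $\varphi_1,F_1,\psi_1,G_1,\varphi_2,\dots$. By hypothesis we can arrange that $\varphi_k(F_k)\subset G_k$, $\psi_k(G_k)\subset F_{k+1}$ and
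\[
\|\psi_k\varphi_k(a)-a\|<2^{-k}\quad(a\in F_k),\qquad
\|\varphi_{k+1}\psi_k(b)-b\|<2^{-k}\quad(b\in G_k).
\]
For $a\in F_k$, both $\varphi_k(a)$ and $\varphi_{k+1}(a)$ lie within $2^{-k}$ of $\varphi_{k+1}\psi_k\varphi_k(a)$. So $(\varphi_k)$ converges pointwise, and likewise $(\psi_k)$. The limits are mutually inverse homomorphisms.
\end{proof}

\subsection{Any two $\Theta$-pairs are almost intertwined by an isometry}

\begin{lemma}\label{lem:average}
Let $X=(S,T)$ and $X'=(S',T')$ be $\Theta$-pairs in $\cC$, and let $N\ge1$. There is an isometry $V\in\cC$ with $\|XV-VX'\|\le\sqrt{2/N}$.
\end{lemma}

\begin{proof}
Define linear maps on $\cC$ by
\[
\sigma(a)=\sum_iS_i\,a\,S_i'^*,\qquad \tau(a)=\sum_jT_j\,a\,T_j'^* .
\]
Both send isometries to isometries. They commute, since the factor $q_{ij}$ coming from $X$ cancels the factor $\bar q_{ij}$ coming from $X'$. Put $R=S_1^NS_2T_1^NT_2$ and consider the isometries
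\[
R_{kl}=\sigma^k\tau^l(R)=\sum_{|\mu|=k,\ |\nu|=l}S_\mu T_\nu R\,(S'_\mu T'_\nu)^*,\qquad 0\le k,l\le N .
\]

Their ranges are mutually orthogonal. Indeed, $S_\mu T_\nu R$ is a scalar multiple of $(S_\mu S_1^NS_2)(T_\nu T_1^NT_2)$, and also of the same product in the opposite order. If $|\mu|<|\mu'|\le N$, then at place $|\mu|+N+1$ the word $\mu1^N2$ has the letter $2$, while $\mu'1^N2$ has the letter $1$. Hence $S_\mu S_1^NS_2$ and $S_{\mu'}S_1^NS_2$ have orthogonal ranges, and $R_{kl}^*R_{k'l'}=0$ for $k\ne k'$. The same argument with $T$ applies when $l\ne l'$.

Consequently
\[
V=\frac1N\sum_{k,l=0}^{N-1}R_{kl}
\]
is an isometry, and $\sigma(V)-V=\frac1N\sum_{l=0}^{N-1}(R_{Nl}-R_{0l})$ has norm at most $\sqrt{2N}/N$. It remains to note that $S_iV-VS_i'=(\sigma(V)-V)S_i'$, and to argue in the same way with $\tau$ and $T_j$.
\end{proof}

\subsection{Homotopic pairs are almost unitarily equivalent}

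We first show that a common direct summand can be cancelled.

\begin{lemma}\label{lem:cancel}
Let $\varphi,\psi,\chi\colon\cA_\Theta\to\cC$ be unital homomorphisms such that $\varphi\oplus\chi$ and $\chi\oplus\psi$ are unitarily equivalent in $M_2(\cC)$. Then $\varphi$ and $\psi$ are approximately unitarily equivalent.
\end{lemma}

\begin{proof}
Embed $\cC$ in $\cD=\ell^\infty(\cC)/c_0(\cC)$ as the constant sequences. Consider all homomorphisms, unital or not, from $\cA_\Theta$ to matrix algebras over $\cD$. Call $\alpha$ and $\beta$ equivalent if $V^*V=\alpha(1)$ and $V\alpha(\cdot)V^*=\beta$ for some rectangular matrix $V$ over $\cD$. The classes $[\alpha]$ form a commutative semigroup under direct sum.

We claim that for any unital $\alpha,\beta\colon\cA_\Theta\to\cC$ there is a class $z$ with
\begin{equation}\label{eq:dom}
[\alpha]=[\beta]+z .
\end{equation}
Letting $N\to\infty$ in Lemma~\ref{lem:average}, we get an isometry $V\in\cD$ such that $\alpha(a)V=V\beta(a)$ for $a=s_i$ and $a=t_j$. The same holds for their adjoints; for example,
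\[
\alpha(s_i)^*V=\sum_k\alpha(s_i)^*V\beta(s_k)\beta(s_k)^*
=\sum_k\alpha(s_i^*s_k)V\beta(s_k)^*=V\beta(s_i)^* .
\]
So it holds for all $a\in\cA_\Theta$. Then $VV^*$ commutes with the range of $\alpha$, and $\alpha$ is the orthogonal sum of $V\beta(\cdot)V^*$ and $(1-VV^*)\alpha(\cdot)$. This proves \eqref{eq:dom}.

The homomorphism $a\mapsto\sum_i\chi(s_ias_i^*)$ is unital and has class $n[\chi]$, where $n\ge2$. So \eqref{eq:dom} provides classes $z_1,z_2,z_3$ with
\[
[\varphi]=[\chi]+z_1,\qquad[\psi]=[\chi]+z_2,\qquad[\chi]=2[\chi]+z_3 .
\]
Hence adding $[\chi]+z_3$ changes neither $[\varphi]$ nor $[\psi]$, and the hypothesis gives
\[
[\varphi]=[\varphi]+[\chi]+z_3=[\psi]+[\chi]+z_3=[\psi].
\]
As $\varphi$ and $\psi$ are unital, they are conjugate by a unitary of $\cD$. Lift it to a sequence of unitaries in $\cC$.
\end{proof}

\begin{proposition}\label{prop:homotopy}
For every $\Theta$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $X(x)$, $x\in[0,1]$, is a norm-continuous path of pairs of $\Theta$-defect at most $\delta$ in any unital $C^*$-algebra, then $d(X(0),X(1))<\varepsilon$.
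\end{proposition}

\begin{proof}
Otherwise, for every $k\ge1$ there is a path $X_k$ in some $\cC_k$, of $\Theta$-defect at most $1/k$, with $d(X_k(0),X_k(1))\ge\varepsilon$.

Fix $k$. Choose a power $L\ge2$ of $n$ so large that $\|X_k(\frac lL)-X_k(\frac{l-1}L)\|\le1/k$ for $l=1,\dots,L$. The algebra $\cC_k$ contains a Cuntz family $R_1,\dots,R_L$, namely the words of a fixed length in a Cuntz family of size $n$. Put
\[
Y_k=\sum_{l=1}^LR_l\,X_k\bigl(\tfrac lL\bigr)R_l^*,\qquad
Y_k'=\sum_{l=1}^LR_l\,X_k\bigl(\tfrac{l-1}L\bigr)R_l^* .
\]
These are pairs of $\Theta$-defect at most $1/k$, and $\|Y_k-Y_k'\|\le1/k$. Both $X_k(0)\oplus Y_k$ and $Y_k'\oplus X_k(1)$ are copies of $\bigoplus_{l=0}^LX_k(l/L)$. Explicitly,
\[
W_k\bigl(X_k(0)\oplus Y_k\bigr)W_k^*=Y_k'\oplus X_k(1)
\quad\text{for the unitary}\quad
W_k=\begin{pmatrix}R_1&\sum_{l=1}^{L-1}R_{l+1}R_l^*\\[2pt]0&R_L^*\end{pmatrix}.
\]

In $\cC=\prod_k\cC_k/\bigoplus_k\cC_k$, the sequences $(X_k(0))$, $(X_k(1))$ and $(Y_k)=(Y_k')$ are $\Theta$-pairs. They define unital homomorphisms $\varphi$, $\psi$ and $\chi$, and $(W_k)$ conjugates $\varphi\oplus\chi$ to $\chi\oplus\psi$. By Lemma~\ref{lem:cancel} there is a unitary $U\in\cC$ with $\|U\varphi(s,t)U^*-\psi(s,t)\|<\varepsilon$. Lifting $U$ to a sequence of unitaries, we get $d(X_k(0),X_k(1))<\varepsilon$ for large $k$, a contradiction.
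\end{proof}

\subsection{All the algebras $\OO_n\otimes_\Theta\OO_m$ are isomorphic}

Let $r_{ij}$ be scalars of modulus one. Fix their logarithms, so that $r_{ij}^x$ is defined for all real $x$.

\begin{lemma}\label{lem:paths}
Let $(S,T)$ be a $\Theta$-pair in $\cC$, and let $\delta>0$. There are continuous paths of unitaries $u_1,\dots,u_m\colon[0,1]\to\cC$ with $u_j(0)=1$ and
\[
\|S_iu_j(x)-r_{ij}^x\,u_j(x)S_i\|\le\delta\qquad\text{for all }i,j,x .
\]
\end{lemma}

\begin{proof}
Fix $j$. For $y\in[0,1]$, the functions $x\mapsto r_{ij}^{xy}S_i$, $i=1,\dots,n$, together with the constant family $T$, form a $\Theta$-pair in $C([0,1],\cC)$. This pair depends continuously on $y$. By Proposition~\ref{prop:homotopy} there is a unitary $v\in C([0,1],\cC)$ such that $\|v(x)^*S_iv(x)-r_{ij}^xS_i\|\le\delta/2$ for all $i$ and $x$. Taking $x=0$, we see that $v(0)$ commutes with each $S_i$ up to $\delta/2$. So $u_j(x)=v(0)^*v(x)$ has the required properties.
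\end{proof}

If $(S,T)$ is a pair and $w=(w_1,\dots,w_m)$ are unitaries, then $Tw=(T_1w_1,\dots,T_mw_m)$ is again a Cuntz family, so $(S,Tw)$ is a pair. For scalars $p_{ij},c_{ij}$ of modulus one we have
\begin{equation}\label{eq:rule}
S_iT_j=p_{ij}T_jS_i\ \Longrightarrow\
\|S_i(T_jw_j)-p_{ij}c_{ij}(T_jw_j)S_i\|=\|S_iw_j-c_{ij}w_jS_i\| .
\end{equation}
When two such tuples of unitaries are multiplied entrywise, the scalars $c_{ij}$ multiply and the errors on the right of \eqref{eq:rule} at most add. All defects below are estimated in this way.

\begin{theorem}\label{thm:main}
For any $\Theta$ and $\Theta'$ one has $\OO_n\otimes_\Theta\OO_m\simeq\OO_n\otimes_{\Theta'}\OO_m$. In particular, $\OO_n\otimes_\Theta\OO_m\simeq\OO_n\otimes\OO_m$ for every $\Theta$.
\end{theorem}

\begin{proof}
Let $(s,t)$ and $(s',t')$ be the generating pairs of $\cA_\Theta$ and $\cA_{\Theta'}$, and put $r_{ij}=q_{ij}/q'_{ij}$. Choose $\delta_k\searrow0$ such that Proposition~\ref{prop:homotopy} holds with $\varepsilon=2^{-k}$ and $\delta=2\delta_k$, both for $\Theta$ and for $\Theta'$. Lemma~\ref{lem:paths} gives paths of unitaries $u_k=(u_{k,j})_j$ in $\cA_{\Theta'}$ and $v_k=(v_{k,j})_j$ in $\cA_\Theta$, starting at $1$, with
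\[
\|s_i'u_{k,j}(x)-r_{ij}^x\,u_{k,j}(x)s_i'\|\le\delta_k,\qquad
\|s_iv_{k,j}(x)-r_{ij}^{-x}\,v_{k,j}(x)s_i\|\le\delta_k .
\]

\emph{The homomorphisms.} The pair $X_k=(s',\,t'u_k(1))$ in $\cA_{\Theta'}$ has $\Theta$-defect at most $\delta_k$. The path
\[
x\mapsto\bigl(s',\ t'\,u_{k+1}(x)\,u_k(1-x)\bigr)
\]
joins $X_k$ to $X_{k+1}$. Its $\Theta$-defect is at most $2\delta_k$, since $q'_{ij}r_{ij}^xr_{ij}^{1-x}=q_{ij}$. Hence $d(X_k,X_{k+1})<2^{-k}$, and we can choose unitaries $U_k$ inductively so that
\[
\|U_{k+1}X_{k+1}U_{k+1}^*-U_kX_kU_k^*\|<2^{-k}.
\]
The limit of $U_kX_kU_k^*$ is a $\Theta$-pair. It defines a unital homomorphism $\varphi\colon\cA_\Theta\to\cA_{\Theta'}$ with
\[
d(\varphi(s,t),X_k)\le2^{1-k}.
\]
Symmetrically, with $Y_k=(s,\,tv_k(1))$, there is a unital homomorphism $\psi\colon\cA_{\Theta'}\to\cA_\Theta$ with $d(\psi(s',t'),Y_k)\le2^{1-k}$.

\emph{Their compositions.} Put $\eta_k=2^{2-k}$, and let $\psi_k$ be a unitary conjugate of $\psi$ with $\|\psi_k(s',t')-Y_k\|\le\eta_k$. The unitaries $w_{k,j}(x)=\psi_k(u_{k,j}(x))$ satisfy
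\[
\|s_iw_{k,j}(x)-r_{ij}^x\,w_{k,j}(x)s_i\|\le\delta_k+2\eta_k,
\]
because $\|\psi_k(s_i')-s_i\|\le\eta_k$. So the path
\[
Z_k(x)=\bigl(s,\ t\,v_k(x)\,w_k(x)\bigr)
\]
in $\cA_\Theta$ has $\Theta$-defect at most $2\delta_k+2\eta_k$. It starts at $(s,t)$, so $d(Z_k(1),(s,t))\to0$ by Proposition~\ref{prop:homotopy}. Moreover $Z_k(1)$ lies within $\eta_k$ of $\psi_k(X_k)=(\psi_k(s'),\,\psi_k(t')w_k(1))$. Therefore
\[
d\bigl(\psi\varphi(s,t),(s,t)\bigr)\le d(\varphi(s,t),X_k)+\eta_k+d\bigl(Z_k(1),(s,t)\bigr)\longrightarrow0 .
\]
Thus $\psi\varphi$ is approximately unitarily equivalent to the identity. By symmetry so is $\varphi\psi$, and Lemma~\ref{lem:elliott} completes the proof.
\end{proof}

\section{The case $|q|=1$: ideals in $\cE^q_{n,m}$}\label{sec:ideals}

Let $|q|=1$, and write $\cE=\cE^q_{n,m}$, $e=1-\sum_is_is_i^*$ and $f=1-\sum_jt_jt_j^*$. As noted in \cite{KOPWY}, the element $b=t_js_i-qs_it_j$ satisfies $b^*b=0$. So $s_i$ commutes with $t_j$ and $t_j^*$ up to scalars of modulus one. It follows that $e$ commutes with the $t_j$, that $f$ commutes with the $s_i$, and that the elements $s_\mu t_\nu t_{\nu'}^*s_{\mu'}^*$ span a dense subspace of $\cE$.

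Let $\cM_q$ be the ideal generated by $e$ and $f$. In view of \eqref{eq:star}, the quotient $\cE/\cM_q$ is $\OO_n\otimes_q\OO_m$. By Theorem~\ref{thm:main} it is isomorphic to $\OO_n\otimes\OO_m$. It is therefore simple, since Cuntz algebras are simple \cite{Cuntz77} and minimal tensor products of simple $C^*$-algebras are simple \cite{Takesaki}. We also use the fact that the only nonzero proper ideal of $\OO^{(0)}_m$ is the one generated by $1-\sum_jt_jt_j^*$, see \cite{Cuntz77,Cuntz81}.

\begin{theorem}
Every ideal of $\cE^q_{n,m}$ is generated by those of the projections $1,e,f,ef$ which it contains. Hence a nonzero proper ideal either is generated by one of $ef$, $e$, $f$, or equals $\cM_q$. In particular, $\cM_q$ is the largest proper ideal.
\end{theorem}

\begin{proof}
Let $\cJ$ be an ideal. If $\cJ\not\subset\cM_q$, we argue as in \cite{KOPWY}. By simplicity of the quotient, $1-z\in\cJ$ for some $z\in\cM_q$. The ideal $\cM_q$ is the closed span of the elements $s_\mu t_\nu ea$ and $s_\mu t_\nu fa$ with $a\in\cE$. Put $w_k=s_1^kt_1^k$. Left multiplication by $w_k^*$ annihilates these elements once $k>\max(|\mu|,|\nu|)$. So $w_k^*(1-z)w_k\to1$, and $1\in\cJ$.

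Now let $\cJ\subset\cM_q$. Divide by the ideal generated by those of $e,f,ef$ which lie in $\cJ$, and keep the same notation in the quotient. Then each of $e,f,ef$ is zero or lies outside $\cJ$, and we have to show that $\cJ=0$.

Since $es_i=0$, the corner $e\cE e$ is generated by the isometries $et_j$. So it is a quotient of $\OO^{(0)}_m$, and its ideal $e\cJ e\subset\cJ$ is zero or is generated by $e$ or by $ef$. In each case $e\cJ e=0$. In the same way $f\cJ f=0$. Thus $\cJ e=\cJ f=0$, so $\cJ\cM_q=0$. As $\cJ\subset\cM_q$, we get $\cJ=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cuntz77} J. Cuntz, Simple $C^*$-algebras generated by isometries, \emph{Comm. Math. Phys.} \textbf{57} (1977), 173--185.

\bibitem{Cuntz81} J. Cuntz, $K$-theory for certain $C^*$-algebras, \emph{Ann. of Math.} \textbf{113} (1981), 181--197.

\bibitem{Gabe1} J. Gabe, A new proof of Kirchberg's $\OO_2$-stable classification, arXiv:1706.03690.

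\bibitem{Gabe2} J. Gabe, Classification of $\OO_\infty$-stable $C^*$-algebras, arXiv:1910.06504.

\bibitem{JPS} P. E. T. J{\o}rgensen, D. P. Proskurin and Yu. S. Samoilenko, On $C^*$-algebras generated by pairs of $q$-commuting isometries, arXiv:math/0311115.

\bibitem{Kirchberg} E. Kirchberg, The classification of purely infinite $C^*$-algebras using Kasparov's theory, preprint (1994).

\bibitem{KPS} A. Kumjian, D. Pask and A. Sims, On the $K$-theory of twisted higher-rank-graph $C^*$-algebras, arXiv:1211.1445.

\bibitem{KOPWY} A. Kuzmin, V. Ostrovskyi, D. Proskurin, M. Weber and R. Yakymiv, On $q$-tensor products of Cuntz algebras, \emph{Internat. J. Math.} \textbf{33} (2022), 2250017; arXiv:2112.06690.

\bibitem{LP} H. Lin and N. C. Phillips, Approximate unitary equivalence of homomorphisms from $\OO_\infty$, arXiv:funct-an/9506008.

\bibitem{Phillips} N. C. Phillips, A classification theorem for nuclear purely infinite simple $C^*$-algebras, \emph{Doc. Math.} \textbf{5} (2000), 49--114.

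\bibitem{Rieffel} M. A. Rieffel, $C^*$-algebras associated with irrational rotations, \emph{Pacific J. Math.} \textbf{93} (1981), 415--429.

\bibitem{Rordam93} M. R{\o}rdam, Classification of inductive limits of Cuntz algebras, \emph{J. Reine Angew. Math.} \textbf{440} (1993), 175--200.

\bibitem{RordamBook} M. R{\o}rdam, Classification of nuclear, simple $C^*$-algebras, in \emph{Encyclopaedia Math. Sci.} \textbf{126}, Springer, 2002.

\bibitem{Takesaki} M. Takesaki, On the cross-norm of the direct product of $C^*$-algebras, \emph{T\^ohoku Math. J.} \textbf{16} (1964), 111--122.

\end{thebibliography}

\end{document}
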